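\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Def}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\newcommand{\bid}{\overset\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\title{The minimum number of arcs in a $k$-dicritical digraph of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_k(n)$ be the minimum number of arcs in a $k$-dicritical digraph on $n$ vertices, and $f_k(n)$ the minimum number of edges in a $k$-critical graph on $n$ vertices. Kostochka and Stiebitz conjectured that $d_k(n)=2f_k(n)$ and that the extremal digraphs are symmetric. A conjecture of Ore predicts the value of $f_k(n)$. Both predictions are known to be correct when $n\le 2k-1$.

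We prove that, for every constant $C$, both are correct for all but $o(k)$ of the orders $n\le Ck$. More precisely, write $n-1=b(k-1)-u$. If $b$ is bounded, $k$ is large, and $u=0$ or $\eps k\le u\le(1-\eps)k$, then $d_k(n)=2f_k(n)=b(k+1)(k-2)-u(u+1)+2$ and every extremal digraph is symmetric. For the other orders $n\le Ck$, we determine $d_k(n)$ up to $O(k)$.
\end{abstract}

\section{Introduction and results}

A \emph{$q$-dicolouring} of a digraph assigns one of $q$ colours to each vertex so that no directed cycle is monochromatic. This notion is due to Neumann-Lara~\cite{NL82}. A digraph is \emph{$k$-dicritical} if it has no $(k-1)$-dicolouring while all its proper subdigraphs have one. Replacing each edge of a $k$-critical graph by a \emph{digon} (two opposite arcs) gives a \emph{symmetric} $k$-dicritical digraph. Let $d_k(n)$ be the least number of arcs in a $k$-dicritical digraph of order $n$, and $f_k(n)$ the least number of edges in a $k$-critical graph of order $n$. Then $d_k(n)\le 2f_k(n)$.

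\medskip

The problem of computing $f_k(n)$ goes back to Dirac~\cite{Dir57}. Write $n-1=b(k-1)-u$ with $0\le u\le k-2$, and set
\[ m_k(n)=\tfrac12\big(b(k+1)(k-2)-u(u+1)+2\big). \]
For $k\ge4$, we have $f_k(n)=m_k(n)$ when $k+2\le n\le 2k-1$ (Gallai~\cite{Gal63}) and when $n=2k$ (Kostochka and Stiebitz~\cite{KS99}). Haj\'os' construction gives $f_k(n+k-1)\le f_k(n)+\frac12(k+1)(k-2)$, so $f_k(n)\le m_k(n)$ for all $n\ge k+2$. Ore conjectured that this construction is optimal, which amounts to the following.

\begin{conj}[\cite{Ore67}]\label{conj:ore}
If $k\ge4$ and $n\ge k+2$, then $f_k(n)=m_k(n)$.
\end{conj}

Kostochka and Yancey~\cite{KY14} proved a lower bound, linear in $n$, which settles the cases $u=0$ and $k=4$. They later characterised the graphs meeting it and obtained further values, including those of $f_5$~\cite{KY18}. Their bound is smaller than $m_k(n)$ by about $u(k-u)/2$, which is of order $k^2$ for most $n$.

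Kostochka and Stiebitz conjectured that arcs outside digons never help.

\begin{conj}[\cite{KS20}]\label{conj:ks}
If $n\ge k\ge4$ and $n\ne k+1$, then $d_k(n)=2f_k(n)$, and every $k$-dicritical digraph with $n$ vertices and $d_k(n)$ arcs is symmetric.
\end{conj}

They proved $d_4(n)\ge(10n-4)/3$, and the case of equality was treated in~\cite{HPR24}. Aboulker and Vermande~\cite{AV22} settled the case $n=2k-1$ and showed that $d_k(n)\ge(k-\frac12-\frac1{k-1})n-k(\frac12-\frac1{k-1})$. Using the first of these two results, Picasarri-Arrieta and Stiebitz extended Gallai's theorem.

\begin{thm}[\cite{PS24}]\label{thm:ps}
Let $k\ge4$. If $k+2\le n\le2k-1$, then $d_k(n)=2m_k(n)$ and the extremal digraphs are symmetric. Moreover $d_k(k+1)=2m_k(k+1)+1$.
\end{thm}

Its proof relies on the fact that a $k$-dicritical digraph of order at most $2k-2$ has a disconnected complement, and this fails for larger orders. Our main result replaces $2k$ by any multiple of $k$, for almost all $n$.

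\begin{thm}\label{thm:main}
For every $\eps>0$ there is $k_0$ with the following property. Let $k\ge k_0$ and $k\le n\le k/\eps$, and write $n-1=b(k-1)-u$ with $0\le u\le k-2$. If $u=0$ or $\eps k\le u\le(1-\eps)k$, then
\[ d_k(n)=2f_k(n)=b(k+1)(k-2)-u(u+1)+2, \]
and every $k$-dicritical digraph with $n$ vertices and $d_k(n)$ arcs is symmetric.
\end{thm}

Thus, for each fixed $C$, Conjectures~\ref{conj:ore} and~\ref{conj:ks} hold for all but $o(k)$ orders $n\le Ck$. We do not prove either conjecture in full; Section~\ref{sec:concl} explains what is missing. The first step of the proof is an approximate bound that holds without restriction.

\begin{thm}\label{thm:approx}
If $n\ge k\ge4$, then $d_k(n)\ge 2m_k(n)-2\lceil\frac n{k-1}\rceil^2n$.
\end{thm}

We then show that, for the orders in Theorem~\ref{thm:main}, a digraph close to this bound essentially consists of cliques of size $k-O(1)$, two of which may overlap. The proof ends with the potential method of Kostochka and Yancey~\cite{KY14}, used for digraphs in~\cite{KS20,AV22}. Our potential has a periodic term.

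\subsubsection*{Organisation of the paper}
Sections~\ref{sec:not} and~\ref{sec:tools} contain notations and elementary lemmas. Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx}, and the structural result in Section~\ref{sec:struct}. Potentials are introduced in Section~\ref{sec:pot}, and Section~\ref{sec:exact} completes the proof of Theorem~\ref{thm:main}.

\section{Notations}\label{sec:not}

\subsection{Digraphs}

Digraphs have no loops or parallel arcs, and cycles are directed. A \emph{clique} is a set of vertices pairwise joined by digons. A set \emph{misses} $m$ arcs if $m$ arcs must be added to make it a clique. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

Each arc has \emph{weight} $\frac12$, so that a digon weighs as much as an edge. For disjoint vertex sets $X$ and $Y$, let $w(X)$ be the weight of the arcs with both ends in $X$, let $w(X,Y)$ be the weight of the arcs between $X$ and $Y$ in either direction, and let $t(X)$ be the weight of the arcs with at least one end in $X$. A subscript specifies the digraph when needed, and $w(G)=|A(G)|/2$. Throughout, $r=k-1$.

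\subsection{Asymptotic notation}

A statement involving $O$, $o$ or $\Omega$ concerns a sequence of objects along which the number of colours, $q$ or $r$, tends to infinity. We pass to subsequences without further mention, and conclusions are asserted along a subsequence. This suffices because the main proofs are by contradiction. A quantity is $\Omega(q)$ if it is at least $cq$ for some constant $c>0$.

Let $\|N\|$ be the distance from the integer $N$ to the nearest multiple of $q$. We say that $N$ is \emph{tame} if $N=O(q)$ and $\|N\|$ is either $O(1)$ or $\Omega(q)$.

\section{Tools}\label{sec:tools}

\subsection{Ore's function}

Let $\tau(m)=m(m+1)/2$. For integers $q\ge1$, $B$ and $N$, set
\[ F_q(B,N)=B(\tau(q)-1)-\tau(Bq-N),\qquad \Phi_q(N)=F_q(\lceil N/q\rceil,N). \]
We write $\Phi$ for $\Phi_r$, so that $m_k(n)=\Phi(n-1)+1$.

\begin{lem}\label{lem:arith}
Let $N=Bq-u$.
\begin{enumerate}
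\item\label{a:max} $F_q(B+1,N)-F_q(B,N)=-uq-1$. Hence $\Phi_q(N)\ge F_q(B,N)$.
\item\label{a:diff} $F_q(B,N)-F_q(B,N-i)=iu+\tau(i)$, and\\ $F_q(B,N)-F_{q-1}(B,N-i)=Bq+(i-B)u+\tau(i-B)$.
\item\label{a:per} If $0\le u<q$, then $2\Phi_q(N)=(q+1)N+u(q-u)-2B$.
\item\label{a:small} If $1\le s\le q$, then $\Phi_q(s)=qs-\binom s2-1$ and $\Phi_q(1-s)=-\binom s2$.
\item\label{a:sub} If $M\equiv-i$ and $M'\equiv-j\pmod q$ with $0\le i,j<q$, then $\Phi_q(M)+\Phi_q(M')-\Phi_q(M+M')$ equals $ij$ if $i+j<q$, and $(q-i)(q-j)-1$ otherwise. In particular $\Phi_q$ is subadditive.
\item\label{a:comp} If $q\ge2$ and $N\ge0$, then $\Phi_{q-1}(N)\le\Phi_q(N)\le\Phi_{q-1}(N)+N$.
\end{enumerate}
\end{lem}

\begin{proof}
The first five items are direct computations. For the last one, $\Phi_q(s)-\Phi_{q-1}(s)$ equals $s$ when $0\le s<q$, and $2$ when $s=q$. Also $\Phi_q(aq+s)=a\Phi_q(q)+\Phi_q(s)$. Apply subadditivity to the Euclidean division of $N$ by $q$ for the first inequality, and by $q-1$ for the second.
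\end{proof}

\begin{lem}\label{lem:parts}
Let $N=N_1+\dots+N_m$ be tame, with all $N_i\ge1$, and assume $\sum_i\Phi_q(N_i)\le\Phi_q(N)+O(q)$. Then $m=O(1)$, each $N_i$ is tame, and $\|N_i\|=O(1)$ for all but at most one $i$.
\end{lem}

\begin{proof}
Let $M$ be the sum of some of the $N_i$, and apply Lemma~\ref{lem:arith}(\ref{a:sub}) to $M$ and $N-M$. The product appearing there is $O(q)$. The sum of its two factors is congruent to $\pm N$, so it is $O(1)$ or $\Omega(q)$. Hence $\|M\|=O(1)$ or $\|N-M\|=O(1)$, uniformly in $M$.

In particular each $N_i$ is tame, and each such $M$ is $O(1)$ or $\Omega(q)$. Adding the bounded $N_i$ one at a time shows that their sum is bounded, so $m=O(1)$. Finally, two terms with $\|N_i\|=\Omega(q)$ would give a product of size $\Omega(q^2)$.
\end{proof}

\subsection{Obstructions}

We use a construction of Kostochka and Yancey~\cite{KY14}, in the directed form given in~\cite{AV22}. Let $\phi$ be a $q$-dicolouring of $G[R]$. The digraph $Y(G,R,\phi)$ is obtained by replacing each of the $q$ colour classes, possibly empty, by a single vertex called a \emph{root}, and joining the roots pairwise by digons. A $q$-dicolouring of $Y(G,R,\phi)$ lifts to a $q$-dicolouring of $G$.

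\begin{Def}
A \emph{$q$-obstruction} is a digraph $H$ with a clique $X$ of $q$ \emph{roots}, such that $H$ is not $q$-dicolourable but $H-v$ is for every $v\in S=V(H)\setminus X$. Its \emph{body} is $H[S]$, its \emph{size} is $|S|$, and its \emph{weight} is $t(H)=t_H(S)$.
\end{Def}

For instance, the disjoint union of a $k$-dicritical digraph and a clique of $r$ roots is an $r$-obstruction.

Every vertex of $S$ has in- and out-degree at least $q$. Define the \emph{excess} by $\ex(v)=w(v,V(H)-v)-q$ for $v\in S$, and $\ex(x)=w(x,S)$ for $x\in X$. The excess of a set is the sum of the excesses of its vertices. With $N=|S|$, we have
\begin{equation}\label{eq:deg}
\ex(V(H))=2t(H)-qN\ge0\qquad\text{and}\qquad t(H)\ge qN-\tbinom N2.
\end{equation}

\begin{lem}\label{lem:split}
Let $H$ be a $q$-obstruction and $\varnothing\ne T\subseteq S$. There are a partition $(T_1,\dots,T_m)$ of $T$ and $q$-obstructions $H_i$ with bodies $H[T_i]$ such that $\sum_it(H_i)\le t_H(T)$.
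\end{lem}

\begin{proof}
Let $\phi$ be a $q$-dicolouring of $H-T$. The digraph $Y(H,V(H)\setminus T,\phi)$ is not $q$-dicolourable, so it contains an induced $q$-obstruction $H_1$ with the same roots. Let $H[T_1]$ be its body. The arcs counted by $t(H_1)$ come from distinct arcs of $H$ that meet $T_1$ and avoid $T\setminus T_1$. Continue with $T\setminus T_1$.
\end{proof}

A \emph{class} of an obstruction is an acyclic set containing a root. For a class $J$, let $m(J)$ be the weight of the arcs that meet $J$ and do not join two roots. Since $H-J$ is not $(q-1)$-dicolourable, it contains an induced $(q-1)$-obstruction on the remaining roots.

\section{An approximate bound}\label{sec:approx}

Theorem~\ref{thm:approx} follows from the next statement, because $\Phi(n)\ge\Phi(n-1)+1$.

\begin{thm}\label{thm:weak}
A $q$-obstruction $H$ of size $N\le Bq$ satisfies $t(H)\ge\Phi_q(N)-B^2N$.
\end{thm}

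\begin{proof}
We use induction on $q+N$. We may assume $N=Bq-u$ with $0\le u<q$. If $B=1$, then~\eqref{eq:deg} even gives $t(H)>\Phi_q(N)$. If $u<B$, then $u(q-u)<N$, so $\Phi_q(N)\le qN/2+N\le t(H)+N$. Assume now that $u\ge B\ge2$, so that $N\le B(q-1)$.

Start from a root $x$. Repeatedly add a vertex of $S$ that is joined by at most one arc to the current set, until $B$ vertices have been added or there is no such vertex. We get a class $J$ with $i\le B$ vertices in $S$. If $i=B$, then $m(J)\ge Bq-i$. If $i<B$, then $m(J)\ge N-i$, while $(i-B)u+\tau(i-B)\le-u$. In both cases, Lemma~\ref{lem:arith}(\ref{a:max},\,\ref{a:diff}) gives
\begin{equation}\label{eq:step}
m(J)+\Phi_{q-1}(N-i)\ge\Phi_q(N)-i.
\end{equation}
Let $H'$ be an induced $(q-1)$-obstruction of $H-J$, with body $H[R]$, and let $T=S\setminus(J\cup R)$.

Assume first that $|R|<q$. Then $t(H')\ge\Phi_{q-1}(|R|)\ge\Phi_q(|R|)-|R|$. By Lemma~\ref{lem:split}, induction and subadditivity, $t_H(S\setminus R)\ge\Phi_q(N-|R|)-B^2(N-|R|)$. Adding the two bounds gives the result.

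Assume now that $|R|\ge q$. Then $|T|\le(B-1)q$, so in the same way $t_H(T)\ge\Phi_{q-1}(|T|)-(B-1)^2|T|$. Moreover $t(H')\ge\Phi_{q-1}(|R|)-B^2|R|$ and $w(J,T)\le(B+1)|T|$. As $(B-1)^2+B+1\le B^2$, we get
\[ t(H)\ge t(H')+t_H(T)+m(J)-w(J,T)\ge\Phi_{q-1}(N-i)+m(J)-B^2(N-i), \]
and we conclude by~\eqref{eq:step}.
\end{proof}

\section{Structure of nearly extremal digraphs}\label{sec:struct}

\subsection{Large cliques}

In the proof below, either a nearly extremal obstruction splits into smaller ones, or no class covers much weight. The second case is ruled out with Hall's theorem. Colouring large cliques by matchings and by exchanges of colours is a standard technique, see~\cite{MR02}.

\begin{thm}\label{thm:cliques}
Let $H$ be a $q$-obstruction of tame size $N$ with $t(H)\le\Phi_q(N)+O(q)$, and let $\xi=\lim N/q$. Then the body of $H$ contains $\lfloor\xi\rfloor$ disjoint cliques of size $q-O(1)$.
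\end{thm}

\begin{proof}
We use induction on $B=\lceil\xi\rceil$, and may assume $\xi\ge1$. Fix $\eta>0$, small enough in terms of $\xi$. Each occurrence of $\theta$ stands for $c\eta q$, where $c$ depends only on $\xi$ and may change from one occurrence to the next.

Consider the $q'$-obstructions $H'$ with $q/2\le q'\le q$ whose body is an induced subdigraph of the body of $H$. Choose one that minimises
\[ \mu(H')=t(H')-F_{q'}(B,N')-\eta q(N'+q'), \]
where $N'$ is the size of $H'$. We have $t(H)-F_q(B,N)=O(q)$, and $t(H')-F_{q'}(B,N')\ge-O(q)$ by Theorem~\ref{thm:weak}. So $N-N'$ and $q-q'$ are $O(1)$ for the minimiser, and we may assume that $H$ is the minimiser.

Let $u=Bq-N$ and $p=q-u$. Then $p=\Omega(q)$, and either $|u|=O(1)$ or $u=\Omega(q)$.

\begin{claim}\label{cl:span}
We may assume that, for every root $x$, every induced $(q-1)$-obstruction of $H-x$ with roots $X-x$ has size $N-O(1)$.
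\end{claim}

\begin{proofclaim}
Let $H'$ be such an obstruction, with body $H[R]$, and suppose $N-|R|\to\infty$. Apply Lemma~\ref{lem:split} to $S\setminus R$, and call $H',H_1,\dots,H_m$ the pieces. Their total weight is at most $t(H)$, and a piece of size $s$ has weight at least $\Phi_q(s)-O(s)$. So Lemma~\ref{lem:parts} applies to their sizes, and a piece of size $s$ has weight at most $\Phi_q(s)+O(q)$.

The limits of the ratios $s/q$ add up to $\xi$, and at most one of them is not an integer. If two of them are positive, then they are all at most $B-1$, and the theorem follows by applying induction to each piece.

Otherwise one piece has size $N-s$ with $1\le s=O(1)$. It is not $H'$, so say it is $H_1$. By~\eqref{eq:deg}, the other pieces weigh at least $qs-O(1)$ in total. Hence $\mu(H_1)\le\mu(H)-(p-\eta q)s+O(1)<\mu(H)$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:class}
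Let $J$ be a class with $i$ vertices in $S$. Then $i\le B$,
\[ m(J)\le Bq+(i-B)u+\theta\qquad\text{and}\qquad\ex(J)\le(B-i)p+\theta. \]
\end{claim}

\begin{proofclaim}
It is enough to prove the two inequalities for $i\le B+1$, as the second one excludes $i=B+1$. Let $H'$ be an induced $(q-1)$-obstruction of $H-J$, of size $N-i-s$. By Claim~\ref{cl:span}, $s=O(1)$, so $t(H)\ge t(H')+m(J)+qs-O(1)$. Since $\mu(H)\le\mu(H')$, Lemma~\ref{lem:arith}(\ref{a:diff}) gives
\[ m(J)+qs\le Bq+(i+s-B)u+\eta q(i+s+1)+O(1). \]
This yields the first inequality. The second follows because $m(J)\ge iq+\ex(J)-O(1)$.
\end{proofclaim}

If $B=1$, then $\xi=1$ and $\ex(V(H))=O(q)$. So some root has only $O(1)$ neighbours in $S$. Its non-neighbours form a clique by Claim~\ref{cl:class}, and we are done. From now on $B\ge2$, and we derive a contradiction.

A class is \emph{full} if it has $B$ vertices in $S$. Since $N-1>(B-1)q$, any $q$-dicolouring of $H-v$ with $v\in S$ has a full class. A vertex of $H$ is \emph{light} if it lies in a full class, and \emph{heavy} otherwise. Light vertices have excess at most $\theta$.

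If $J$ is a maximal class with $i$ vertices in $S$, then $w(v,J)\ge1$ for all $v\notin J$, and
\begin{equation}\label{eq:overlap}
0\le\sum_{v\notin J}\big(w(v,J)-1\big)=m(J)-N+O(1)\le(i-B+1)u+\theta.
\end{equation}

\begin{claim}\label{cl:light}
For every class $J$, the sum of $\max(0,w(v,J)-1)$ over the light vertices $v\notin J$ is at most $\theta$.
\end{claim}

\begin{proofclaim}
Classes have bounded size, so we may assume that $J$ is maximal. By~\eqref{eq:overlap}, we may also assume that $J$ is full and $u=\Omega(q)$.

By~\eqref{eq:overlap} again, every maximal class has at least $B-1$ vertices in $S$. Every vertex lies in a class, and hence has excess at most $p+\theta$. By Theorem~\ref{thm:weak}, $\ex(V(H))\ge up-O(q)$. So there are at least $u-\theta$ heavy vertices.

Let $x$ be the root of $J$. It has at most $\theta$ neighbours in $S$. Let $v\notin J$ with $w(v,J)<2$. If $v$ is a root, then $J-x+v$ is a full class. If $v\in S$ is not adjacent to $x$, then $v$ has a unique out-neighbour or a unique in-neighbour $z$ in $J$, and $J-z+v$ is a full class. So at least $u-\theta$ heavy vertices each contribute at least $1$ to the sum in~\eqref{eq:overlap}. This leaves at most $\theta$ for the light vertices.
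\end{proofclaim}

Take a full class $J$. By~\eqref{eq:overlap}, at least $N-u-\theta\ge2p-\theta$ vertices $v\in S\setminus J$ satisfy $w(v,J)<2$ and are not adjacent to the root of $J$. As above, they are light. Among them, there is a set $Q$ of at least $p/B-\theta$ vertices with the same unique out-neighbour, or the same unique in-neighbour, $z$ in $J$. The set $Q$ is a clique, for otherwise $z$ could be replaced by two vertices of $Q$, contrary to Claim~\ref{cl:class}.

Let $J$ now be any class disjoint from $Q$. Say that $J$ \emph{accepts} $z\in Q$ if $J+z$ is acyclic, and that $J$ is \emph{blocking} if it accepts no vertex of $Q$. Claim~\ref{cl:light}, applied to $J$ and to $J+z$, gives
\begin{equation}\label{eq:dich}
w(J,Q)\le|Q|+\theta,\qquad\text{and}\qquad w(J,Q)\le\theta\ \text{ if $J$ is not blocking.}
\end{equation}

Consider the $q$ classes of a dicolouring of $H-Q$. A non-blocking class accepts all but at most $\theta$ vertices of $Q$. Each vertex of $Q$ is light, so it is accepted by at least $|Q|-\theta$ classes. If $|Q|$ of the classes were non-blocking, Hall's theorem would extend the dicolouring to $H$. So we can choose $q-|Q|+1$ blocking classes.

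Build each of them one vertex at a time, starting with its root, and let $y$ be the vertex whose addition makes it blocking. By~\eqref{eq:dich}, $w(y,Q)\ge|Q|-\theta$. Let $Q'$ be the set of these vertices $y$. By~\eqref{eq:dich}, no class contains two of the $q+1$ vertices of $Q\cup Q'$. So $H[X\cup Q\cup Q']$ is not $q$-dicolourable, and $N\le q+1$. This contradicts $N\ge q+p$.
\end{proof}

\subsection{Cells and core}

\begin{corol}\label{cor:cells}
Let $G$ be a $k$-dicritical digraph of tame order $n$ with $w(G)\le\Phi(n)+O(r)$. Write $n-1=br-u$ with $0\le u<r$, and $p=r-u$. Then $V(G)$ is partitioned into a \emph{core} and some \emph{cells} as follows.
\begin{enumerate}
\item Each cell $K$ is a clique of size $r-O(1)$ with $w(K,V(G)\setminus K)=O(r)$.
\item If $\|n\|=O(1)$, the core has $O(1)$ vertices.
\item If $\|n\|=\Omega(r)$, the core is partitioned into a set $U$ of size $u+O(1)$ and two sets $P$, $P'$ of size $p+O(1)$. Each of $U\cup P$ and $U\cup P'$ misses $O(r)$ arcs, $\ex(U)=up+O(r)$, and $\ex(V(G)\setminus U)=O(r)$.
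\end{enumerate}
In particular, there is a cell when $n>2r+1$.
\end{corol}

\begin{proof}
Let $K_1,\dots,K_\beta$ be the cliques given by Theorem~\ref{thm:cliques}, let $P$ be the set of remaining vertices, and let $\omega$ be the weight of the arcs joining two different cliques. We have $t(P)=r|P|+\ex(P)-w(P)$ and $\Phi(n)=\beta\binom r2+r|P|-\binom{|P|}2+O(r)$. Therefore
\[ \omega+\ex(P)+\Big(\tbinom{|P|}2-w(P)\Big)=O(r). \]
If $\|n\|=O(1)$, then $|P|=O(1)$ and we are done. Otherwise $|P|=p+O(1)$ and $w(P,V(G)\setminus P)=up+O(r)$.

Choose $v\in P$ with $\ex(v)=O(1)$ that has digons to all but $O(1)$ vertices of $P$. Let $\phi$ be an $r$-dicolouring of $G-v$. Every colour appears on $N^+(v)$, so all but $O(1)$ vertices of $N^+(v)$ have a colour that appears there only once. We may assume that the set $U$ of such vertices in $K_1$ has size $a=\Omega(r)$. Note that $a\le u+O(1)$.

Let $y\in U$ and $y'\in K_1\setminus N^+(v)$. Exchanging their colours removes $\phi(y)$ from $N^+(v)$, so it must create a monochromatic cycle. If the cycle contains $y'$, then $y'$ has a neighbour of colour $\phi(y)$ outside $K_1\cup N^+(v)$. There are $O(r)$ such arcs, so this concerns $O(r)$ pairs $(y,y')$. For every other pair, $y$ has an in-neighbour and an out-neighbour of colour $\phi(y')$ outside $K_1$. Hence
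\[ a(r-a)-O(r)\le w(U,P)\le a|P|. \]
It follows that $a=u+O(1)$ and $w(U,P)=up+O(r)$. So only $O(r)$ arcs join $P$ to $K_2\cup\dots\cup K_\beta$. Moreover $\ex(U)\ge up-O(r)$, while $\ex(V(G))\le up+O(r)$. We take $K_2,\dots,K_\beta$ as cells and $P'=K_1\setminus U$.
\end{proof}

\begin{lem}\label{lem:cell}
Let $G$ be as in Corollary~\ref{cor:cells}, with $n>2r+1$. Let $R\subseteq V(G)$ have $O(1)$ vertices in cells, let $\phi$ be an $r$-dicolouring of $G[R]$, and let $Y=Y(G,R,\phi)$, or $Y=G$ if $R=\varnothing$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some set of $r+1$ vertices of $Y$ misses $o(r)$ arcs and contains all but $O(1)$ vertices of a cell.
\item[(b)] After adding $o(r)$ arcs, $Y$ contains a $k$-dicritical digraph with $O(1)$ vertices in cells.
\end{enumerate}
\end{lem}

\begin{proof}
For a cell $K$, let $K^0$ be the set of vertices of $K\setminus R$ that have at most $r^{0.01}$ neighbours outside $K$ in $G$. Then $|K^0|\ge r-O(r^{0.99})$. A vertex of $Y$ is \emph{attached} to $K$ if it has digons to all but at most $r^{0.9}$ vertices of $K^0$. The image of $K$ in $Y$ is a clique of $|K|$ attached vertices. If $r+1$ vertices are attached to some cell, then (a) holds. Assume this is not the case.

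For each cell $K$, choose at random a set $S_K\subseteq K^0$ of size $\lceil r^{0.2}\rceil$. With high probability, no arc joins two of these sets. By Chernoff's bound, with high probability each vertex not attached to $K$ has no digon to more than $r^{0.01}$ vertices of $S_K$; that is, more than $r^{0.01}$ of these digons are absent. Fix such a choice. For each $K$, make the neighbours of $S_K$ that are not attached to $K$ into a clique. This adds $O(r^{0.42})$ arcs. Then delete the sets $S_K$, and call the result $Y'$.

Suppose that $Y'$ has an $r$-dicolouring. For each $K$, pick $|S_K|$ colours that appear on no vertex attached to $K$. Forbid a colour at $v\in S_K$ if $v$ has a digon to a vertex of that colour. At most $r^{0.01}$ of the picked colours are forbidden at each vertex, and each picked colour is allowed at more than $r^{0.01}$ vertices. By Hall's theorem, we can give the vertices of $S_K$ distinct allowed colours. Each of them is then on at most one monochromatic arc. We obtain an $r$-dicolouring of $Y$, a contradiction.

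So $Y'$ contains a $k$-dicritical digraph $W$. A vertex of $K^0$ that meets no added arc has out-degree less than $r$ in $Y'$, so $|V(W)\cap K|=o(r)$. Hence each vertex of $V(W)\cap K$ has $r-o(r)$ neighbours outside $K$ in $G$. There are $O(1)$ such vertices, and (b) holds.
\end{proof}

\section{Potentials}\label{sec:pot}

Let $\lambda=\frac{r+1}2-\frac1r$. Let $h(j)=\frac{j(r-j)}2-\frac jr$ for $0\le j<r$, and $h(r)=0$. The sequence $h$ is concave, and $\Phi(M)=\lambda M+h(j)$ when $M\equiv-j\pmod r$.

Given a set $\Lambda$ with $\{0,r\}\subseteq\Lambda\subseteq\{0,\dots,r\}$, let $g_\Lambda$ be the piecewise linear interpolation of $h$ at the points of $\Lambda$. Define
\[ \psi(M)=\lambda M+g_\Lambda(j)\qquad\text{for }M\equiv-j\pmod r,\quad0\le j<r. \]
Since $g_\Lambda$ is concave and vanishes at $0$ and $r$, the function $\psi$ is subadditive. We have $\psi\le\Phi$ and $\psi(M+r)=\psi(M)+\Phi(r)$. If $a<a'$ are consecutive in $\Lambda$ and $a<j<a'$, then
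\begin{equation}\label{eq:gap}
h(j)-g_\Lambda(j)\ge\tfrac12(j-a)(a'-j)-1.
\end{equation}
The \emph{potential} of a vertex set $R$ is $\rho(R)=\psi(|R|-1)-w(R)$, and $\rho(G)=\rho(V(G))$.

Let $G$ be $k$-dicritical and $\varnothing\ne R\subsetneq V(G)$. An \emph{ear} of $R$ is a $k$-dicritical subdigraph $W$ of $Y(G,R,\phi)$, for some $r$-dicolouring $\phi$ of $G[R]$. It has $x\ge1$ roots and a non-empty set $S$ of other vertices. Its \emph{loss} is
\[ \ell=w(R\cup S)-w(R)-w(W)+\tbinom x2. \]
The loss is the weight of the arcs of $G[R\cup S]$ that meet $S$ and are not used by $W$, plus the weight of the arcs missing between the roots of $W$. In particular $\ell\ge0$. Let $\gamma(x)=\Phi(1-x)-\psi(1-x)\ge0$. Subadditivity gives
\begin{equation}\label{eq:ear}
w(R\cup S)-w(R)\ge\psi(|S|)-\rho(W)+\gamma(x)+\ell,
\end{equation}
and therefore $\rho(R\cup S)\le\rho(R)+\rho(W)-\gamma(x)-\ell$. If $|S|\le r$, then~\eqref{eq:deg} also gives
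\begin{equation}\label{eq:smallear}
w(R\cup S)-w(R)\ge\psi(|S|)+1.
\end{equation}
By adding ears one after another, we can go from $R$ to $V(G)$.

The next proposition reduces the error in Theorem~\ref{thm:approx} from $O(r)$ to $o(r)$ for most residues.

\begin{prop}\label{prop:crude}
Fix $0<\delta<\frac14$, and let $\Lambda$ consist of $0$, $r$ and the integers in $[\delta r,(1-\delta)r]$. Then every $k$-dicritical digraph $G$ of order $O(r)$ satisfies $\rho(G)\le o(r)$.
\end{prop}

\begin{proof}
Let $\Delta_j$ be the maximum of $0$ and of the potentials of the $k$-dicritical digraphs of order at most $j\delta r/2$. Suppose the statement is false, and let $j$ be the least integer for which $\Delta_j$ is not $o(r)$. Let $G$, of order $n$, attain $\Delta_j=\Omega(r)$.

By Theorem~\ref{thm:approx}, $\Phi(n-1)-\psi(n-1)=O(r)$, so $n$ is tame by~\eqref{eq:gap}. By Theorem~\ref{thm:ps}, $n>2r+1$. Apply Lemma~\ref{lem:cell} with $R=\varnothing$. In case (b), the digraph obtained has order at most $n-r+O(1)$, and thus potential at most $\Delta_{j-1}$. So in both cases we find a set $R_0$ with $|R_0|>r$ and $\rho(R_0)\le o(r)$.

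Go from $R_0$ to $V(G)$ by adding ears. All of them have order less than $n$. By~\eqref{eq:smallear}, an ear with $|S|\le r$ does not increase the potential. There are $O(1)$ other ears, and those of order at most $(j-1)\delta r/2$ increase it by at most $o(r)$.

Consider any remaining ear, added to a set $R$. Its order exceeds $n-\delta r/2$, so $x>|R|-\delta r/2$. Since $|R|<2r$ before this ear and $|S|>r$, there is at most one such ear. Also $\gamma(x)=\Omega(r)$ by~\eqref{eq:gap}, so it increases the potential by at most $\Delta_j-\Omega(r)$. Hence $\Delta_j\le o(r)+\max(0,\Delta_j-\Omega(r))$, a contradiction.
\end{proof}

\section{The exact bound}\label{sec:exact}

Fix $0<\eps<\frac12$, and call an order \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main}. Since $d_k(n)\le2f_k(n)\le2m_k(n)$, it remains to prove the following.

\begin{thm}
Let $k$ be large enough and let $G$ be a $k$-dicritical digraph of admissible order $n$. Then $w(G)\ge\Phi(n-1)+1$, and equality implies that $G$ is symmetric.
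\end{thm}

\begin{proof}
Suppose that there are counterexamples for arbitrarily large $k$, and for each such $k$ let $G$ be one of minimum order $n$. Write $N=n-1=br-u$ with $0\le u<r$, and $p=r-u$. Either $u=0$, or both $u$ and $p$ are $\Omega(r)$. By Theorem~\ref{thm:ps}, $n>2r+1$. We fix cells and a core as in Corollary~\ref{cor:cells}.

We use the potential given by $\Lambda=\{0,u,r\}$, so that $\rho(G)\ge-1$. An integer is \emph{special} if it is congruent to $0$ or $N$ modulo $r$. By~\eqref{eq:gap}, $\gamma(x)=\Omega(r)$ unless $1-x$ is special, that is, unless $x\in\{1,u+1\}$. The largest slope of $g_\Lambda$ is $0$ if $u=0$, and at most $p/2$ otherwise. So, uniformly in $M$,
\begin{equation}\label{eq:incr}
\psi(M+1)-\psi(M)=\Omega(r).
\end{equation}

\begin{claim}\label{cl:W}
Let $W$ be $k$-dicritical of order $m=O(r)$. Then $\rho(W)\le o(r)$, and $\rho(W)\le-\Omega(r)$ if $m-1$ is not special. If $m<n$, then $\rho(W)\le-1$, with equality only if $W$ is symmetric.
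\end{claim}

\begin{proofclaim}
Let $\Lambda'\supseteq\Lambda$ be the set in Proposition~\ref{prop:crude} for $\delta=\eps/4$. Between two consecutive points of $\Lambda$, the function $g_{\Lambda'}-g_\Lambda$ is concave, vanishes at both ends, and is $\Omega(r^2)$ in the middle. So it is $\Omega(r)$ at every integer outside $\Lambda$. The first two statements now follow from Proposition~\ref{prop:crude}. The last one follows from the second and from the minimality of $n$.
\end{proofclaim}

\begin{claim}\label{cl:proper}
Let $G'$ be $k$-dicritical of order at most $n$ with $\rho(G')\ge-1$, and let $R\subsetneq V(G')$ with $|R|>r$. Then $\rho(R)\ge0$. If $\rho(R)=0$ and $G'[R]$ is symmetric, then $\rho(G')=-1$ and $G'$ is symmetric.
\end{claim}

\begin{proofclaim}
Ears of sets with more than $r$ vertices have order less than $n$. So each of them decreases the potential by at least $1$, and $\rho(R)\ge0$.

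Assume that $\rho(R)=0$ and that $G'[R]$ is symmetric, and take an ear $W$ of $R$. Then $W$ contains all vertices outside $R$, its loss is $0$, and $\rho(W)=\rho(G')=-1$. So $W$ is symmetric.

Suppose that some arc of $G'$ is in no digon. Then a digon of $W$, between a root and a vertex $v$, comes from a path $ava'$ of $G'$ with $a\ne a'$. Take an $r$-dicolouring of $W$ minus this digon. The roots get distinct colours, so it lifts to a colouring of $G'$ in which no arcs other than $av$ and $va'$ are monochromatic. This is an $r$-dicolouring of $G'$, a contradiction.
\end{proofclaim}

In particular, every $R\subseteq V(G)$ with $|R|>r$ has $\rho(R)\ge-1$. By~\eqref{eq:incr},
\begin{equation}\label{eq:dense}
\text{no set }R\subseteq V(G)\text{ with }|R|>r\text{ satisfies }w(R)\ge\psi(|R|)-o(r).
\end{equation}
Call $R\subseteq V(G)$ \emph{tight} if $|R|>r$ and $\rho(R)\le o(r)$.

\begin{claim}\label{cl:tight}
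Let $R$ be tight. Then $|R|-1$ is special. Any sequence of ears leading from $R$ to $V(G)$ has $o(r)$ ears and total loss $o(r)$. Each of its ears has one root, except possibly for one ear with $u+1$ roots.
\end{claim}

\begin{proofclaim}
Let the $i$th ear $W_i$ have $n_i$ vertices, $x_i$ roots and loss $\ell_i$. By~\eqref{eq:ear}, $\sum_i(-\rho(W_i)+\gamma(x_i)+\ell_i)\le o(r)$. This bounds the number of ears and the losses, and shows that the integers $n_i-1$ and $1-x_i$ are special. These integers add up to $n-|R|$, and
\[ w(G)\ge w(R)+\sum_i\big(\psi(n_i-1)+\psi(1-x_i)\big). \]
If $u>0$, then $2\psi(N)-\psi(2N)\ge h(u)=\Omega(r^2)$. Hence at most one of these integers is not a multiple of $r$, and the claim follows.
\end{proofclaim}

\begin{claim}\label{cl:S}
There are a tight set $R^*$ and a set $S\subseteq R^*$ of $r$ vertices such that $S$ misses $o(r)$ arcs, $S$ contains all but $O(1)$ vertices of a cell, and $w(v,R^*-v)\le r$ for all but $o(r)$ vertices $v\in S$.
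\end{claim}

\begin{proofclaim}
Apply Lemma~\ref{lem:cell} repeatedly, starting with $R=\varnothing$. Whenever (b) holds, add to $R$ the set $S'$ of non-root vertices of the digraph obtained. The new set has $O(1)$ vertices in cells, which forces $u>0$.

The new set is also tight. The first time, this follows from Claim~\ref{cl:W}. Later, $|S'|\le p+O(1)\le r$, and it follows from the degree count~\eqref{eq:smallear}, up to the $o(r)$ added arcs. By Claim~\ref{cl:tight}, the new set has size $r+1$ or $r+1+p$. So (a) holds by the third application.

Let $Z$ be the set given by (a), and $x=O(1)$ its number of roots. If $x=0$, take $R^*=Z$ and any $r$ of its vertices as $S$. Otherwise, let $S$ be the set of non-roots of $Z$, and $R^*=R\cup S$. Then $w(R^*)-w(R)\ge\Phi(r+1-x)-o(r)$, so $R^*$ is tight. Both $|R|-1$ and $|R^*|-1$ are special, so $x=1$.

As $\rho(R^*)\ge-1$, we have $w(R^*)-w(R)\le\Phi(r)+o(r)$. Thus $\sum_{v\in S}w(v,R^*-v)\le r^2+o(r)$. The terms smaller than $r$ fall short of $r$ by $o(r)$ in total, because $Z$ misses $o(r)$ arcs. So only $o(r)$ terms exceed $r$.
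\end{proofclaim}

\begin{claim}\label{cl:low}
All but $o(r)$ vertices of $S$ have in- and out-degree $r$ in $G$.
\end{claim}

\begin{proofclaim}
Let $K$ be the intersection of $S$ with the cell. We show that only $o(r)$ vertices of $K$ have a neighbour outside $R^*$.

Starting from $R^*$, add ears with one root for as long as possible, and let $R$ be the set reached. Such an ear uses arcs at no more than one vertex of the clique $K$. So, by Claim~\ref{cl:tight}, only $o(r)$ vertices of $K$ have a neighbour in $R\setminus R^*$. Suppose that the set $K^*$ of vertices of $K$ with a neighbour outside $R$ has size $\Omega(r)$.

Then $u>0$, every ear of $R$ has $u+1$ roots, and all subsequent ears have one root. In an ear of $R$, each root has at least $p$ in-neighbours and $p$ out-neighbours that are not roots. Given a dicolouring of $G[R]$, define the \emph{load} of a colour as the weight of the arcs between its class and $V(G)\setminus R$. By Claim~\ref{cl:tight}:
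\begin{center}
$(*)$\quad in every $r$-dicolouring of $G[R]$, all but $o(r)$ vertices of $K^*$ have a colour of load at least $p$.
\end{center}

Fix such a dicolouring. The total load is $\ex(R)+r|R|-2w(R)\le up+O(r)$. So at most $u+o(r)$ colours have load at least $p-2\sqrt r$. Hence $\Omega(r)$ vertices of $K\setminus K^*$ have a colour of smaller load; call their set $K'$. Discard from $K^*$ and $K'$ the $O(\sqrt r)$ vertices that have more than $\sqrt r$ neighbours outside $K$.

Only $O(r)$ pairs in $K^*\times K'$ are such that one vertex has a neighbour outside $K$ with the colour of the other. So we can find $\Omega(r)$ disjoint pairs without this property. Exchange the colours within each of them. We get a dicolouring, and each load changes by at most $\sqrt r$. This contradicts $(*)$.
\end{proofclaim}

Let $L$ be the set of vertices of $S$ that have in- and out-degree $r$ and have digons to all other vertices of $S$. Then $|L|=r-o(r)$. Each vertex of $L$ has exactly one in-neighbour and one out-neighbour outside $S$. The next argument is taken from~\cite{KY14}.

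\begin{claim}
These neighbours are all the same vertex $a$.
\end{claim}

\begin{proofclaim}
Otherwise there are distinct $v,v'\in L$ with distinct respective neighbours $a,a'$ outside $S$. Delete $v$ and $v'$, and join $a$ and $a'$ by a digon. In an $r$-dicolouring of the result, two colours are absent from $S-v-v'$. We could give them to $v$ and $v'$ so that $v$ differs from $a$ and $v'$ from $a'$, and this would dicolour $G$.

So the new digraph contains a $k$-dicritical digraph $W$, and $\rho_G(V(W))\le\rho(W)+1\le0$. By Claim~\ref{cl:proper}, equality holds. Then $W$ is symmetric, and $G[V(W)]$ is $W$ minus a digon. By Claim~\ref{cl:proper}, $G$ is not a counterexample.
\end{proofclaim}

Let $Z=S+a$, and let $M$ be the set of pairs of vertices of $Z$ that are not joined by a digon. These pairs lie in $Z\setminus L$, and both $|M|$ and $|Z\setminus L|$ are $o(r)$. We are going to recover one unit of weight for each pair in $M$.

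Let $e\in M$. No $r$-dicolouring of $G-L$ gives the same colour to both vertices of $e$, since it would extend greedily to $L$. Add to $G-L$ a new clique $L_e$ of size $r-1$, joined by digons to both vertices of $e$. The result contains a $k$-dicritical digraph $W_e$. It must meet $L_e$, so by degrees it contains all arcs meeting $L_e$. These arcs weigh $\Phi(r)$.

Let $G_e=W_e-L_e$, which is a subdigraph of $G$, and let $O_e=V(G_e)\setminus e$. No $r$-dicolouring of $G_e$ is constant on $e$. In particular $O_e\ne\varnothing$.

\begin{claim}\label{cl:gadget}
Let $e\in M$. Then $O_e\cap Z=\varnothing$, and:
\begin{enumerate}
\item[(i)] $t_{G_e}(T)\ge\psi(|T|)+1$ whenever $\varnothing\ne T\subseteq O_e$;
\item[(ii)] $t_{G_e}(T\cup e)\ge\psi(|T|+1)-o(r)$ whenever $T\subsetneq O_e$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
By Claim~\ref{cl:W}, $w(G_e)\ge\psi(|O_e|)-o(r)$. Suppose that $j=|O_e\cap Z|\ge1$. Since $j=o(r)$,
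\[ w(Z\cup O_e)\ge w(Z)+w(G_e)-\tbinom{j+2}2\ge\psi(|Z\cup O_e|-1+j)-o(jr). \]
By~\eqref{eq:incr}, $\rho(Z\cup O_e)<-1$, a contradiction. So $O_e\cap Z=\varnothing$, and $W_e$ has order at most $n$.

For (i), add ears in $W_e$ starting from $V(W_e)\setminus T$. This set has more than $r$ vertices, so the ears have order less than $n$, and~\eqref{eq:ear} gives the bound.

For (ii), start from $O_e\setminus T$. Use~\eqref{eq:smallear} for the ears that add at most $r$ vertices, and~\eqref{eq:ear} with Claim~\ref{cl:W} for the $O(1)$ others. The arcs meeting $T\cup e\cup L_e$ thus weigh at least $\psi(|T|+1+r)-o(r)$, and we subtract $\Phi(r)$.
\end{proofclaim}

\begin{claim}\label{cl:meet}
If $e,f\in M$ and $O_e\cap O_f\ne\varnothing$, then $e\cap f\ne\varnothing$.
\end{claim}

\begin{proofclaim}
Suppose that $e\cap f=\varnothing$, and let $T=O_e\setminus O_f$. The arcs of $G_e$ that meet $T\cup e$ are not in $G_f$, and at most one of them lies inside $Z$. By Claim~\ref{cl:gadget},
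\[ w(Z\cup O_f\cup T)\ge\Phi(r)+\psi(|O_f|)+\psi(|T|+1)-o(r), \]
contrary to~\eqref{eq:dense}.
\end{proofclaim}

\begin{claim}\label{cl:triangle}
Let $e_1=\{y_2,y_3\}$, $e_2=\{y_1,y_3\}$ and $e_3=\{y_1,y_2\}$ belong to $M$. Then $O_{e_1}\cap O_{e_2}\cap O_{e_3}=\varnothing$.
\end{claim}

\begin{proofclaim}
Write $O_i$ and $G_i$ for $O_{e_i}$ and $G_{e_i}$. We first show that $r$ divides $|O_i\setminus O_j|$ for some $i\ne j$. Let $R$ be one of the sets $Z\cup O_i$ or $Z\cup O_i\cup O_j$. It is tight by Claim~\ref{cl:gadget}(i), so $|R|-1$ is special. This suffices if $u=0$, so assume $u>0$.

The number $2w(R)-r|R|=\ex(R)-w(R,V(G)\setminus R)$ is $up+O(r)$ if $|R|\equiv n$, and $O(r)$ if $|R|\equiv1\pmod r$. In the first case, $R$ contains $\Omega(r)$ vertices of $U$ and $w(R,V(G)\setminus R)=O(r)$. So $R$ contains all but $O(1)$ vertices of the core. Conversely, suppose that $R$ contains all but $o(r)$ vertices of the core. Every $v\in R\setminus Z$ has $w(v,R-v)\ge r$, and $Z$ misses $o(r)$ arcs. Hence $2w(R)-r|R|\ge up-o(r^2)$, and $|R|\equiv n$.

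We are therefore done if some $Z\cup O_j$ contains all but $o(r)$ vertices of the core. Otherwise each $Z\cup O_i$ avoids $\Omega(r)$ vertices of $U\cup P$ or of $U\cup P'$. A vertex $v\in O_i$ has at most $2\,\ex(v)$ neighbours outside $Z\cup O_i$, and $\ex(P\cup P')=O(r)$. So $Z\cup O_i$ has only $O(1)$ vertices in $P$, or in $P'$, respectively. For two indices $i\ne j$ the same alternative holds. Then $|Z\cup O_j|\equiv|Z\cup O_i\cup O_j|\equiv1$, as required.

So we may assume that $r$ divides the size of $T=O_1\setminus O_2$. Suppose that $O_1\cap O_2\cap O_3\ne\varnothing$, and let $T'=(O_1\cap O_2)\setminus O_3$. By Claim~\ref{cl:gadget}(ii),
\[ t_{G_1}(T\cup T'\cup e_1)\ge\psi(|T|)+\psi(|T'|+1)-o(r). \]
The arcs of $G_1$ that meet $T+y_2$ are not in $G_2$. Since $\rho(Z\cup O_2\cup T)\ge-1$, they weigh at most $\psi(|T|)+o(r)$. The other arcs counted above meet $T'+y_3$ and lie inside $(O_1\cap O_2)+y_3$. So they belong neither to $G_3$ nor to $G[Z]$, and
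\[ w(Z\cup O_3\cup T')\ge\Phi(r)+\psi(|O_3|)+\psi(|T'|+1)-o(r). \]
This contradicts~\eqref{eq:dense}.
\end{proofclaim}

A vertex of $O_e$ or an arc of $G_e$ is \emph{private} if it belongs to no $G_f$ with $f\ne e$.

\begin{claim}\label{cl:private}
For each $e\in M$, the digraph $G_e$ has a private vertex or two private arcs.
\end{claim}

\begin{proofclaim}
Let $e=\{y_0,y_1\}$, and assume that $O_e$ has no private vertex. Let $B_i$ consist of $y_i$ and of the vertices of $O_e$ that lie in some $O_f$ with $y_i\in f\ne e$. By Claim~\ref{cl:meet}, $V(G_e)=B_0\cup B_1$. By Claims~\ref{cl:meet} and~\ref{cl:triangle}, $B_0\cap B_1=\varnothing$. For $f\ne e$, the set $V(G_f)\cap V(G_e)$ lies within $B_0$ or within $B_1$. So all arcs of $G_e$ between $B_0$ and $B_1$ are private.

There is such an arc in each direction. Otherwise we could dicolour $G_e[B_0]$ and $G_e[B_1]$ separately, with $y_0$ and $y_1$ receiving the same colour, and obtain an $r$-dicolouring of $G_e$ that is constant on $e$.
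\end{proofclaim}

Start from the digraph formed by the digons of $G[Z]$, which has weight $\Phi(r)+1-|M|$. Add the digraphs $G_e$ in any order. If $G_e$ brings $s\ge0$ new vertices, then it brings weight at least $\psi(s)+1$. This follows from Claim~\ref{cl:gadget}(i) if $s>0$, and from Claim~\ref{cl:private} if $s=0$. The resulting subdigraph of $G$ thus has potential at most $-1$. By Claim~\ref{cl:proper}, it equals $G$, we have $\rho(G)=-1$, and all these bounds are equalities.

Any $e\in M$ can be put first in the order. So $w(G_e)=t_{G_e}(O_e)=\psi(|O_e|)+1$. Hence $\rho(W_e)=-1$, and $e\cup L_e$ induces a symmetric subdigraph of $W_e$ with potential $0$. By Claim~\ref{cl:proper}, $W_e$ is symmetric. So every $G_e$ is symmetric, and so is $G$. Thus $G$ is not a counterexample.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} falls short of Conjectures~\ref{conj:ore} and~\ref{conj:ks} in three ways. First, $k$ must be large, and the proof gives no explicit $k_0$. Second, $n/k$ must be bounded. This keeps the error in Theorem~\ref{thm:weak} linear in $k$, and keeps the number of cells bounded.

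Third, the orders with $0<u<\eps k$ or $u>(1-\eps)k$ are left out. When $u$ is small and positive, one more vertex increases $m_k$ by only $u$, so~\eqref{eq:incr} fails. When $u$ is close to $k$, ears with almost $r$ roots cost almost nothing, so Claim~\ref{cl:tight} fails. For these orders, with $n=O(k)$, Theorem~\ref{thm:approx} only gives $2f_k(n)-d_k(n)=O(k)$. Closing this gap seems the natural next step.

\end{document}
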